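# Complete asymptotic expansions and fluctuations in stochastic homogenization for symmetric Lévy type operators

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the random conductance model with $\alpha$-stable-like jumps on $\mathbb Z^d$, for $d\ge2$ and $0<\alpha<2$, with bounded i.i.d. weights that may vanish. We prove that every cumulant of the rescaled resolvent has an asymptotic expansion to all orders. We also identify the leading terms. The $L^2$ homogenization error has exact order $\varepsilon^{1\wedge(2-\alpha)}$. The mean is described, beyond the size of the noise, by the fractional Laplacian plus a differential operator. The noise is Gaussian, and its size and covariance undergo a transition at $d+2\alpha=4$. The disorder is not assumed to be small.

## 1. Introduction

### 1.1. Setting and background

Let $d\ge2$ and $\alpha\in(0,2)$. This paper concerns the random symmetric Lévy type operator
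$$
\mathcal Lf(x)=\sum_{y\ne x}\big(f(y)-f(x)\big)\frac{w_{\{x,y\}}}{|x-y|^{d+\alpha}},\qquad x\in\mathbb Z^d. \tag{1.1}
$$
The following assumption is in force throughout.

**Assumption 1.1.** *The weights $w_e$, indexed by the unordered pairs $e=\{x,y\}$, are i.i.d. with values in $[0,\Lambda]$, mean $1$ and variance $\sigma^2>0$.*

Let $\mathcal L_\varepsilon$ be the operator on $\varepsilon\mathbb Z^d$ obtained by rescaling space by $\varepsilon$ and speeding up time by $\varepsilon^{-\alpha}$. For a real Schwartz function $h$, let $u_\varepsilon$ be the square summable solution of
$$
(1-\mathcal L_\varepsilon)u_\varepsilon=h\quad\text{on }\varepsilon\mathbb Z^d .
$$
We write $\bar u_\varepsilon$ for the solution with $w\equiv1$, and $\bar u$ for the solution of
$$
\big(1+c_\alpha(-\Delta)^{\alpha/2}\big)\bar u=h\quad\text{on }\mathbb R^d,\qquad c_\alpha=\int_{\mathbb R^d}\frac{1-\cos z_1}{|z|^{d+\alpha}}\,dz. \tag{1.2}
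$$
Put $\langle f,g\rangle_\varepsilon=\varepsilon^d\sum_{x\in\varepsilon\mathbb Z^d}f(x)g(x)$, and let $\|\cdot\|_\varepsilon$ be the corresponding norm.

For periodic coefficients, the quantitative theory of non-local operators is well developed. Piatnitski, Sloushch, Suslina and Zhizhina [19] proved operator estimates with correctors. Chen, Chen, Kumagai and Wang [5] constructed approximations of arbitrary order for general jumping kernels. Kim, Nowak and Weidner [18] treated bounded domains.

Less is known for random coefficients. Qualitative homogenization and the quenched invariance principle are proved in [7, 8, 15]. For the model (1.1), Chen, Chen, Kumagai and Wang [4] obtained polynomial upper bounds on the error, with logarithmic corrections. The critical index $\alpha=2$ was studied by Bou-Rabee and Dario [2] and by Chen, Gu and Wang [6]. For $\alpha<2$ we know of no earlier result giving the exact rate, higher-order terms, or the law of the error. This paper provides all three.

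### 1.2. Three typical examples

Let $g$ be a real Schwartz function. Below, the $c_i$ are deterministic constants, and $Z_\varepsilon$ converges in law to a centred Gaussian variable, which is non-degenerate when $g=h\neq0$.

**Example 1.2** (Long-edge regime). *If $d=2$ and $\alpha=1/2$, then*
$$\langle u_\varepsilon,g\rangle_\varepsilon=\int\bar ug+c_1\varepsilon^{3/2}+c_2\varepsilon^2+\varepsilon^2Z_\varepsilon .$$

**Example 1.3** (Borderline regime). *If $d=2$ and $\alpha=1$, then*
$$\langle u_\varepsilon,g\rangle_\varepsilon=\int\bar ug+c_1\varepsilon+\varepsilon^2|\log\varepsilon|^{1/2}Z_\varepsilon .$$

**Example 1.4** (Short-edge regime). *If $d=3$ and $\alpha=3/2$, then*
$$\langle u_\varepsilon,g\rangle_\varepsilon=\int\bar ug+c_1\varepsilon^{1/2}+c_2\varepsilon+c_3\varepsilon^{3/2}+c_4\varepsilon^2+\varepsilon^2Z_\varepsilon .$$

### 1.3. Remarks and contributions

(i) The scheme of [5] solves a cell problem on the torus at each order. In random media, stationary correctors can only be expected up to a finite order. For second-order operators this order is about $d/2$ [13], and the fluctuations then take over [1, 11, 14]. In that setting Bourgain [3] discovered that the averaged solution can be expanded further; see also [10, 17]. For (1.1) we show that the mean and all higher cumulants can be expanded indefinitely, with coefficients independent of $\varepsilon$.

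(ii) For $\alpha>1$ our $L^2$ rate $\varepsilon^{2-\alpha}$ equals the periodic rate in [5]. For $\alpha\le1$ our rate is $\varepsilon$, whereas the periodic bounds there are $\varepsilon^\alpha$ for $\alpha<1$ and $\varepsilon(\log\varepsilon)^2$ for $\alpha=1$.

(iii) The proof uses neither correctors nor heat kernel estimates. Its starting point is that the random part of $\mathcal L$ is dominated by the nearest-neighbour Laplacian (Lemma 3.3). We derive this from matrix concentration, in the spirit of Spielman and Srivastava [21]. We then switch on the edges scale by scale and follow an infinite hierarchy of cumulants.

Flow equations of this type go back to Polchinski [20], and Duch [9] used flows of cumulants for singular stochastic PDEs. Formula (3.11) is a variant of the cumulant expansion of [16]. The main additional difficulty here is that fresh randomness enters at every scale, and each long edge interacts with the microscopic environment at its endpoints. The hard vertices of Section 3.3 account for this.

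(iv) We do not treat $d=1$, $\alpha\ge2$ or unbounded weights. The expansions are asymptotic, and we make no claim about their convergence.

Section 2 states the results. Section 3 constructs the hierarchy and proves the a priori bounds. Section 4 contains the proofs of the theorems and examples. An elementary lemma is proved in the appendix.

## 2. Main results

All test functions are real Schwartz functions, and $\varepsilon\to0$. Set
$$\nu=\min\{2-\alpha,\ d/2\}.$$

### 2.1. Expansions to all orders

**Theorem 2.1.** *For all $n,N\ge1$ and $h,g_1,\dots,g_n$, the joint cumulant satisfies*
$$
\operatorname{Cum}\big(\langle u_\varepsilon,g_1\rangle_\varepsilon,\dots,\langle u_\varepsilon,g_n\rangle_\varepsilon\big)=\sum_{\gamma,k}c_{\gamma,k}\,\varepsilon^\gamma|\log\varepsilon|^k+O(\varepsilon^N).
$$
*The sum is finite, $\gamma\in\mathbb Z+\alpha\mathbb Z$, $k\in\mathbb N_0$, and the coefficients do not depend on $\varepsilon$. For $n\ge2$, only exponents $\gamma\ge(n-1)d+n\nu$ occur. The quantity $\mathbb E\|u_\varepsilon-\bar u_\varepsilon\|_\varepsilon^2$ also has an expansion of this form to every order.*

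### 2.2. The effective equation and the optimal rate

**Theorem 2.2.** *(i) There is a real polynomial $\Pi(\xi,\lambda)$, depending only on $d$, $\alpha$ and the law of $w_e$, which is even in $\xi\in\mathbb R^d$, vanishes at $\xi=0$, and has the following property. Define $u^{\rm eff}_\varepsilon$ by*
$$
\widehat{u^{\rm eff}_\varepsilon}(p)=\frac{\hat h(p)\,\mathbf 1_{\{|p|\le\varepsilon^{-1/2}\}}}{1+c_\alpha|p|^\alpha-\varepsilon^{-\alpha}\Pi(\varepsilon p,\varepsilon^\alpha)} .
$$
*Then, for all $h,g$ and every $\delta<\min\{\alpha,4-2\alpha\}$,*
$$
\mathbb E\langle u_\varepsilon,g\rangle_\varepsilon=\int u^{\rm eff}_\varepsilon g+O(\varepsilon^{d+\delta}).
$$

*(ii) If $h\ne0$, there are $c,C>0$ such that, for small $\varepsilon$,*
$$
c\,\varepsilon^{1\wedge(2-\alpha)}\le\big(\mathbb E\|u_\varepsilon-\bar u_\varepsilon\|_\varepsilon^2\big)^{1/2}\le C\,\varepsilon^{1\wedge(2-\alpha)} .
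$$
*The upper bound also holds with $\bar u$ in place of $\bar u_\varepsilon$.*

### 2.3. Fluctuations

Let $\bar v$ solve (1.2) with right-hand side $g$, and put
$$
\chi_\varepsilon=\begin{cases}\varepsilon^d,&d+2\alpha<4,\\ \varepsilon^d|\log\varepsilon|^{1/2},&d+2\alpha=4,\\ \varepsilon^{d/2+2-\alpha},&d+2\alpha>4.\end{cases}
$$

**Theorem 2.3.** *The variable $\chi_\varepsilon^{-1}\big(\langle u_\varepsilon,g\rangle_\varepsilon-\int u_\varepsilon^{\rm eff}g\big)$ converges, in law and with all moments, to a centred Gaussian variable whose variance $S(h,g)$ is as follows.*

*(i) If $d+2\alpha<4$,*
$$S(h,g)=\frac{\sigma^2}2\iint\frac{(\bar u(x)-\bar u(y))^2(\bar v(x)-\bar v(y))^2}{|x-y|^{2d+2\alpha}}\,dx\,dy.$$

*(ii) If $d+2\alpha=4$,*
$$S(h,g)=\frac{\sigma^2}2\int_{\mathbb S^{d-1}}\int_{\mathbb R^d}(\omega\cdot\nabla\bar u)^2(\omega\cdot\nabla\bar v)^2\,dx\,d\omega.$$

*(iii) If $d+2\alpha>4$, there is a tensor $\mathsf Q$, independent of $h$ and $g$, such that*
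$$S(h,g)=\sum_{i,j,k,l}\mathsf Q_{ijkl}\int\partial_i\bar u\,\partial_j\bar v\,\partial_k\bar u\,\partial_l\bar v\,dx .$$

*In each case $S(h,h)>0$ for $h\ne0$.*

## 3. Preliminaries

For an edge $e=\{x,y\}$ write
$$|e|=|x-y|,\quad j_e=j(x-y)=|e|^{-d-\alpha},\quad b_e=\delta_x-\delta_y,\quad D_e=b_e\otimes b_e,\quad\nabla_ef=\langle b_e,f\rangle .$$
Here $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ refer to $\ell^2(\mathbb Z^d)$. Let $D=\sum_{|e|=1}D_e$. The symbol of a convolution operator $S$ is denoted by $\hat S(\xi)$.

Our large parameter is a length $\ell\ge1$. Constants never depend on $\ell$ or on the parameters $\mu,t$ introduced below. The notation $O(\ell^{-\infty})$ means $O(\ell^{-N})$ for every $N$.

### 3.1. Asymptotic classes

Consider functions $f(\ell,P)$ that are smooth in $P=(p,\mu)$, where $p$ lies in a Euclidean space and $\mu\in[0,1]$. We write $f=\mathcal O(\ell^\gamma)$ if for every multi-index $\beta$ and every $\eta>0$ there are $C,M$ with
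$$|\partial_P^\beta f|\le C\ell^{\gamma+\eta}(1+|p|)^M .$$
We call $f$ *expandable up to $\ell^\gamma$* if it differs by $\mathcal O(\ell^\gamma)$ from a finite sum of terms $\ell^a(\log\ell)^kf_{a,k}(P)$, with $a\in\mathbb Z+\alpha\mathbb Z$, $k\in\mathbb N_0$ and $f_{a,k}=\mathcal O(1)$. It is *expandable* if this holds for every $\gamma$. We add the word *weakly* when $\mu=1$ and only the bounds with $\beta=0$ are required, with no smoothness.

We use three elementary facts.

* If $f_i=\mathcal O(\ell^{\gamma_i})$ is expandable up to $\ell^{\gamma_i-c}$ for $i=1,2$, where $c\geq0$, then $f_1f_2$ is expandable up to $\ell^{\gamma_1+\gamma_2-c}$.
* Integrating some of the $p$-variables against a rapidly decreasing function preserves these notions.
* If $|\partial^\beta f|\le C_\beta\ell^{C}$ with an exponent $C$ independent of $\beta$, then $f=\mathcal O(\ell^\gamma)$ need only be checked for $\beta=0$. This follows from the interpolation inequality for derivatives on unit cubes.

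Put $P_s=(sp,s^\alpha\mu)$, and define the weight $|\beta|$ by $(P_s)^\beta=s^{|\beta|}P^\beta$. Let $\dot f$ be the derivative $\ell\partial_\ell f$ at fixed $p/\ell$ and $\mu\ell^{-\alpha}$, so that
$$
f(\ell,P)=f(1,P_{1/\ell})+\int_1^\ell\dot f(r,P_{r/\ell})\,\frac{dr}r. \tag{3.1}
$$
The next lemma is proved in the appendix.

**Lemma 3.1.** *Suppose that $f(1,\cdot)=\mathcal O(1)$.*

*(i) If $\dot f=\mathcal O(\ell^\gamma)$, then*
$$f=\sum_{|\beta|<-\gamma}c_\beta\ell^{-|\beta|}P^\beta+\mathcal O(\ell^\gamma),\qquad c_\beta=\lim_{\ell\to\infty}\ell^{|\beta|}\partial^\beta f(\ell,0)/\beta! .$$

*(ii) If $\dot f$ is expandable up to $\ell^\gamma$, then so is $f$.*

### 3.2. The cut-off model

Fix a smooth radial $\theta:\mathbb R^d\to[0,1]$ with $\theta=1$ for $|z|\le1/2$ and $\theta=0$ for $|z|\ge3/4$. Let $Y_e$ be i.i.d. uniform variables on $[0,1]$, independent of $w$. For $t,\mu\in[0,1]$ and $e=\{x,x+z\}$, set
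$$
\pi_e=\pi_z=\theta(z/\ell)+t\big(1-\theta(z/\ell)\big),\qquad X_e=w_e\mathbf 1_{\{Y_e\le\pi_e\}},\qquad\lambda=\mu\ell^{-\alpha},
$$
$$
m=\lambda+\sum_{z\ne0}(1-\pi_z)j(z),\qquad A=m+\sum_e\pi_ej_eD_e,\qquad V=\sum_e(X_e-\pi_e)j_eD_e .
$$
We use two families of parameters.

* **Family I:** $t=0$. A dot denotes $\ell\partial_\ell$ at fixed $\lambda$.
* **Family II:** $\mu=1$. A dot denotes $\partial_t$.

In both families $m\asymp\ell^{-\alpha}$. For $\ell=1/\varepsilon$ and $\mu=t=1$ we have $A+V=\varepsilon^\alpha-\mathcal L$.

Define
$$
G=(A+V)^{-1},\qquad U=GA=1-GV,\qquad T=AGA-A=VGV-V .
$$
Then
$$G=A^{-1}+A^{-1}TA^{-1},\qquad U=1+A^{-1}T. \tag{3.2}$$
We call these operators *lines*, and write $\mathbf G^{00}=G$, $\mathbf G^{01}=U$, $\mathbf G^{10}=U^*$ and $\mathbf G^{11}=T$.

Let $\psi(\xi)=\sum_{z\neq0}j(z)(1-\cos\xi\cdot z)$ and $a(\ell,P)=\ell^\alpha\hat A(p/\ell)$. Note that $a\ge c>0$.

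**Lemma 3.2.** *On $\{|\xi|\le1\}$ we have $\psi(\xi)=c_\alpha|\xi|^\alpha+\psi_1(\xi)$, where $\psi_1$ is smooth and even and $\psi_1(0)=0$. In Family I, $1/a$ is $\mathcal O(1)$ and expandable. In Family II the same holds weakly, uniformly in $t$.*

*Proof.* Put $v(z)=(1-\theta(z))|z|^{-d-\alpha}$. Its Fourier transform is continuous, smooth away from $0$, and rapidly decreasing at infinity together with its derivatives. Moreover,
$$c_\alpha|p|^\alpha+\hat v(p)=\int\big(1-\theta(z)\cos p\cdot z\big)|z|^{-d-\alpha}dz$$
is smooth, with derivatives of polynomial growth. Poisson summation gives $\psi(\xi)=\sum_{n\in\mathbb Z^d}(\hat v(2\pi n)-\hat v(\xi+2\pi n))$, which proves the first claim. It also gives, for $|p|\le\ell$,
$$
a=\mu+c_\alpha|p|^\alpha+(1-t)\hat v(p)+\ell^\alpha\psi_1(p/\ell)+O(\ell^{-\infty}), \tag{3.3}
$$
and the error has the same bound after differentiation. Expand $\psi_1$ by Taylor's formula. For $|p|>\ell$, any power of $\ell$ is absorbed by $(1+|p|)^M$. Thus $a$ is expandable, weakly so in Family II. Its leading term is at least $c$ and the remaining terms have negative order, so a finite geometric series expands $1/a$. ∎

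The operator $A$ equals $\lambda+\sum_zj(z)$ minus convolution with $\pi j$. Hence $q:=(A^{-1})^{\cdot}$ is $A^{-2}$ composed with convolution by $\dot\pi j=\ell^{-d-\alpha}v_1(\cdot/\ell)$. Here $v_1=-(z\cdot\nabla\theta)|z|^{-d-\alpha}\in C_c^\infty$ in Family I, and $v_1=v$ in Family II. Therefore
$$
q(z)=\ell^{\alpha-d}Q(z/\ell)\quad\text{with}\quad\hat Q=\hat v_1/a^2,\qquad\text{and}\qquad\|D^{1/2}qD^{1/2}\|\le C\ell^{\alpha-2}. \tag{3.4}
$$
The norm bound holds because $|\hat q(\xi)|\le C\ell^\alpha(1+\ell|\xi|)^{-2}$ on $[-\pi,\pi]^d$.

For any values $X_e\in[0,\Lambda]$, the matrix $mG$ is symmetric and stochastic. Indeed, it is the transition matrix of the walk stopped at an exponential time of rate $m$. So $G$ and $A^{-1}$ have row and column sums at most $C\ell^\alpha$.

Call a kernel $S$ *tame* if $|S(x,y)|(1+|x-y|)^{\alpha/2}$ has row and column sums at most $C\ell^C$. Subadditivity of $|z|^{\alpha/2}$ along the jumps of the walk shows that $G$ and $A^{-1}$ are tame. Products of tame kernels are tame, so $q$ and all lines are tame.

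Let $V^R$ be the part of $V$ coming from edges contained in $\{|x|\le R\}$. A superscript $R$ on a line means that $V$ is replaced by $V^R$. This amounts to setting $X_e=\pi_e$ on the other edges. Since $\sum_x|(V-V^R)(x,y)|\le CR^{-\alpha/2}(1+|y|)^{\alpha/2}$, the resolvent identity gives, for every line,
$$
\sum_x|(\mathbf G-\mathbf G^R)(x,y)|\le C\ell^CR^{-\alpha/2}(1+|y|)^{\alpha/2}. \tag{3.5}
$$

**Lemma 3.3.** *Fix $M\ge1$ and $\eta>0$, and let $R=\ell^M$. In both families, with probability $1-O(\ell^{-\infty})$,*
$$
A+V^R\ge\ell^{-\eta}D,\qquad|\langle f,T^Rg\rangle|\le\ell^\eta\|D^{1/2}f\|\,\|D^{1/2}g\|\quad\text{for all }f,g .
$$
*The first inequality persists if the $X_e$ with $|e|=1$ are changed arbitrarily in $[0,\Lambda]$.*

*Proof.* We use the matrix Hoeffding inequality [22, Theorem 1.3]. If $Z_e$ are independent centred symmetric $n\times n$ matrices with $Z_e^2\le W_e^2$ for deterministic $W_e$, then
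$$\mathbb P\Big(\Big\|\sum_e Z_e\Big\|\ge s\Big)\le2n\exp\Big(-\frac{s^2}{8\|\sum_e W_e^2\|}\Big).$$

First take $Z_e=(X_e-\pi_e)j_eD^{-1/2}D_eD^{-1/2}$ for the edges in the ball. These operators act on a space of dimension at most $CR^d$. Since $d\ge2$, we have $\|D^{-1/2}b_e\|^2\le C\log(2+|e|)$. Comparing symbols gives
$$\Big\|\sum_e W_e^2\Big\|\le C\sum_{z\ne0}j(z)^2|z|^2\log(2+|z|)<\infty .$$
Hence $\pm V^R\le\ell^\eta D$ with the required probability.

Next let $r=\ell^\eta$, where we may assume $\eta<1$, and put $M_r=\sum_{r\le|e|\le2r}j_eD_e$. For large $\ell$ these edges have $\pi_e=1$, and
$$\hat M_r(\xi)\ge cr^{-\alpha}\min\{1,r^2|\xi|^2\}\quad\text{on }[-\pi,\pi]^d.$$
It follows that $M_r\ge cr^{-\alpha}D$, and that $j_e\|M_r^{-1/2}b_e\|^2\le Cr^{-d}$ for these edges. Apply the matrix inequality to these edges only, with $M_r$ in place of $D$. Outside an event of probability $CR^de^{-cr^d}$, their contribution to $A+V^R$ is at least $M_r/2$. All other edges contribute non-negatively, so $A+V^R\ge c\ell^{-\alpha\eta}D$.

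Insert both bounds into $T^R=V^RG^RV^R-V^R$ and rename $\eta$. ∎

### 3.3. Diagrams

A *graph* is a finite connected multigraph, loops allowed, whose vertices are either *hard* (type $0$) or *soft* (type $1$). Soft vertices must have degree one. Given positions $x_v\in\mathbb Z^d$, the value $O(x)$ of the graph is the product, over its edges $\{v,v'\}$, of the entries $\mathbf G^{ab}(x_v,x_{v'})$, where $a,b$ are the types of $v,v'$.

A $T$-line is thus always a graph by itself. A *star* is a graph with one hard vertex, any number of soft vertices, and no loops. The star with no soft vertex has value $1$.

A *diagram* $\Gamma$ is a list of $n\ge1$ graphs. Let
$$K_\Gamma(x)=\operatorname{Cum}(O_1(x),\dots,O_n(x)).$$
This kernel is translation invariant. In Family I, define the *amplitude*
$$
B_\Gamma(\ell,p,\mu)=\sum_{x\ \text{modulo translations}}e^{i\sum_vp_v\cdot x_v/\ell}\,K_\Gamma(x),\qquad\sum_vp_v=0 .
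$$

Let $n_G$, $n_T$ and $n_h$ count the $G$-lines, $T$-lines and hard vertices of $\Gamma$. With $\kappa=\min\{2-\alpha,1/2\}$, define a rough and a refined exponent by
$$
\rho(\Gamma)=d(n-1)+(\alpha+\kappa)(n_G-n_T),\qquad\rho_*(\Gamma)=\alpha(n_h-n)-\nu n_T .
$$
Connectedness of the graphs gives $0\le n_h-(n-n_T)\le n_G$. Hence
$$-2n_T\le\rho_*(\Gamma)\le\rho(\Gamma). \tag{3.6}$$

**Lemma 3.4.** *The following statements hold in Family I.*

*(i) For all $k\geq0$, we have $|\partial_\mu^kK_\Gamma(x)|+|\partial_\mu^k\dot K_\Gamma(x)|\le C_k\ell^Ce^{-c\operatorname{diam}(x)/\ell}$, with an exponent $C$ independent of $k$.*

*(ii) $B_\Gamma=\mathcal O(\ell^{\rho(\Gamma)})$.*

*(iii) $B_\Gamma$ vanishes to order $2n_T$ at $p=0$. Its Taylor term of that degree is multilinear in the momenta at the $2n_T$ ends of the $T$-lines.*

*Proof.* (i) Regard $m$ and the numbers $\pi_e\in[0,1]$, $|e|\le\ell$, as free parameters. Allow $m$ to vary in a complex disc of radius $m/4$.

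Conjugate $A+V$ by $e^{c\omega\cdot x/\ell}$, with $|\omega|=1$. This changes the real part of the quadratic form by at most
$$\Lambda\sum_{0<|z|\le\ell}j(z)\big(\cosh(c|z|/\ell)-1\big)\le Cc^2\ell^{-\alpha}.$$
For small $c$ we conclude that every line is bounded by $C\ell^Ce^{-c|x-y|/\ell}$. By the resolvent identity, changing the $X_e$ or $\pi_e$ at distance at least $r$ from $x$ changes $\mathbf G(x,y)$ by at most $C\ell^Ce^{-cr/\ell}$.

The vertices split into two groups at distance $r\ge c\operatorname{diam}(x)$. If a line joins the two groups, the bound on $K_\Gamma$ follows at once. Otherwise, in each group we set $X_e=0$ for all edges not contained in the $r/3$-neighbourhood of that group. The error is at most $C\ell^Ce^{-cr/\ell}$. The two groups are now independent, so their joint cumulant vanishes. Cauchy's formula handles derivatives in $m$.

Finally, $\dot K_\Gamma=\dot m\,\partial_mK_\Gamma+\sum_e\dot\pi_e\partial_{\pi_e}K_\Gamma$. The cumulant is a polynomial of bounded degree in each $\pi_e$, so $\partial_{\pi_e}K_\Gamma$ satisfies the same bound as $K_\Gamma$. It is also at most $C\ell^Ce^{-c\operatorname{dist}(e,x)/\ell}$. Take the geometric mean of the two bounds and sum over $e$.

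(ii) By (i) and interpolation, it suffices to bound $B_\Gamma$ itself. Let $L=\ell^{1+\eta}$. Sum $e^{ip\cdot x/\ell}K_\Gamma(x)$ over all $x$, inserting $\theta(x_v/L)$ at one vertex and $\theta(x_v/4L)$ at the others. By (i), the result is
$$B_\Gamma\sum_y\theta(y/L)+O(\ell^{-\infty}).$$
It is also the joint cumulant of the $n$ graphs, each summed against its own cut-off plane waves $\phi$.

Taylor's formula and the symmetry of $A$ give $\|A\phi\|_\infty\le C\ell^{-\alpha}(1+|p|)^2$. Hence $\|U\phi\|_\infty\le C(1+|p|)^2$. For a graph with hard vertices, use row sums along a spanning tree of its $G$-lines, and $G\le C\ell^\alpha$ on the remaining $G$-lines. This bounds it by $CL^d(1+|p|)^C$ times a factor $\ell^\alpha$ per $G$-line.

By Lemma 3.3 and (3.5), a summed $T$-line is at most $CL^d\ell^{\eta-2}(1+|p|)^2$ outside an event of probability $O(\ell^{-\infty})$. It is always polynomially bounded. Thus
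$$|B_\Gamma|\le C\ell^{d(n-1)+\alpha n_G-2n_T+C\eta}(1+|p|)^C,$$
and (ii) follows from $\alpha+\kappa\le2$.

(iii) Write $T=\sum_{e,e'}t_{ee'}\,b_e\otimes b_{e'}$, where
$$t_{ee'}=\zeta_e\zeta_{e'}\langle b_e,Gb_{e'}\rangle-\zeta_e\mathbf 1_{\{e=e'\}},\qquad\zeta_e=(X_e-\pi_e)j_e.$$
Cumulants involving the $t_{ee'}$ decay exponentially, by the argument for (i). So, for fixed $\ell$, $B_\Gamma$ is a finite sum of smooth functions multiplied by $\prod_v(1-e^{ip_v\cdot z_v/\ell})$, the product running over the ends of the $T$-lines. ∎

### 3.4. The flow equation

Varying $A$ at fixed $V$ gives $\dot G=-G\dot AG=UqU^*$. Since $VU=-T$, the resulting change in any line is
$$\mathbf G^{ab}\longmapsto\mathbf G^{a1}\,q\,\mathbf G^{1b}. \tag{3.7}$$
Varying $V$ in the direction $D_e$ at fixed $A$ gives
$$\partial_e\mathbf G^{ab}=-\mathbf G^{a0}D_e\mathbf G^{0b}. \tag{3.8}$$
Both formulas cut a line in two. They lead to two kinds of *steps* on a diagram. Each step creates two vertices $y,y'$, joined by a kernel $\mathsf k(y-y')=\ell^{\gamma-d}Q((y-y')/\ell)$. This kernel is not counted as a line.

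* A **soft step** cuts one line as in (3.7). The vertices $y,y'$ are soft, $\mathsf k=q$, and $\gamma=\alpha$.
* A **hard step of multiplicity $k\ge2$** makes $k$ cuts as in (3.8), distributed over $r$ of the graphs, where $1\le r\le k$. Each loose end is attached to one of the hard vertices $y,y'$. The kernel is $\mathsf k(z)=\dot\pi_z\varphi_k(\pi_z)j(z)^k$, with a polynomial $\varphi_k$ defined below, and $\gamma=d-k(d+\alpha)$.

For a hard step, $Q\in C_c^\infty$ in Family I. In Family II, $Q$ is smooth and all its derivatives are $O((1+|z|)^{-2d-2\alpha})$.

After a step, every piece of a graph that was cut contains $y$ or $y'$. So the affected graphs are replaced by one or two graphs. If all graphs are kept in a single diagram $\Gamma'$, we obtain a *loop term*. If $y$ and $y'$ lie in different graphs, we may also divide the graphs into two diagrams $\Gamma'\ni y$ and $\Gamma''\ni y'$, which gives a *tree term*. These terms are, respectively,
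$$
\sum_{y,y'}\mathsf k(y-y')K_{\Gamma'}(x,y,y'),\qquad\sum_{y,y'}\mathsf k(y-y')K_{\Gamma'}(x',y)K_{\Gamma''}(x'',y'). \tag{3.9}
$$
Their Fourier transforms are
$$
\ell^{\gamma-d}\int\hat Q(\zeta)B_{\Gamma'}(p,\zeta,-\zeta)\frac{d\zeta}{(2\pi)^d},\qquad\hat{\mathsf k}(\zeta/\ell)\,B_{\Gamma'}(p',\zeta)\,B_{\Gamma''}(p'',-\zeta). \tag{3.10}
$$
In the second expression $\zeta$ is fixed by momentum conservation. By Poisson summation, $\hat{\mathsf k}(\zeta/\ell)=\ell^\gamma\hat Q(\zeta)+\mathcal O(\ell^{-\infty})$, weakly so in Family II.

**Lemma 3.5.** *Fix $k_0\ge2$. In both families, $\dot K_\Gamma$ is a finite linear combination, with combinatorial coefficients, of the terms (3.9) for soft steps and for hard steps of multiplicity at most $k_0$, plus a remainder.*

*The remainder is at most $C\ell^{C_\Gamma-k_0d}$ times a finite sum of expectations of products, over the lines $\{v,v'\}$ of $\Gamma$, of entries $N(x_v,x_{v'})$. Each $N$ is a non-negative random kernel with row and column sums at most $1$. The exponent $C_\Gamma$ does not depend on $k_0$.*

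*In Family I, the Fourier transform of the remainder is $\mathcal O(\ell^{C'_\Gamma-k_0d})$.*

*Proof.* Let $M(s)=\mathbb Ee^{sw_e}$, and define the polynomials $\varphi_k$ by
$$\frac{M(s)-1}{1+\pi(M(s)-1)}=\sum_{k\ge1}\varphi_k(\pi)s^k .$$
Then $\varphi_1=1$ and $2\varphi_2(\pi_e)=\partial_{\pi_e}\operatorname{Var}X_e$. For $f\in C^{k_0+1}[0,\Lambda]$,
$$
\Big|\mathbb Ef(w_e)-f(0)-\sum_{k=1}^{k_0}\varphi_k(\pi_e)\,\mathbb Ef^{(k)}(X_e)\Big|\le C\|f^{(k_0+1)}\|_\infty . \tag{3.11}
$$
Indeed, comparing powers of $s$ for $f(x)=e^{sx}$ shows that the left side vanishes on polynomials of degree at most $k_0$. Taylor's formula then gives (3.11).

Let $F$ be a product of entries of $n_0$ lines. The derivative of $\mathbb EF$ consists of the contribution of (3.7) and
$$
\sum_e\dot\pi_e\,\mathbb E\big[F|_{X_e=w_e}-F|_{X_e=0}-j_e\partial_eF\big].
$$
Apply (3.11). The term $k=1$ cancels, leaving $\sum_{k=2}^{k_0}\sum_e\dot\pi_e\varphi_k(\pi_e)j_e^k\,\mathbb E\partial_e^kF$ and an error.

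To bound the error, put $R_e=\langle b_e,Gb_e\rangle$. If $\dot\pi_e\ne0$, then $|e|\ge\ell/2$, so $j_eR_e\le C\ell^{-d}$. By the rank-one resolvent formula, changing $X_e$ multiplies $Gb_e$ by a bounded factor, and
$$\partial_e^k\mathbf G^{ab}=(-1)^kk!\,R_e^{k-1}\,\mathbf G^{a0}D_e\mathbf G^{0b}.$$
With entrywise absolute values, let $N_e=j_e|\mathbf G^{a0}D_e\mathbf G^{0b}|$ and $N=|\mathbf G^{ab}|+\sum_eN_e$. Then
$$\sup_{X_e}|\mathbf G^{ab}|\le CN,\qquad\sup_{X_e}j_e^k|\partial_e^k\mathbf G^{ab}|\le C\ell^{-(k-1)d}N_e .$$
By Leibniz's rule, the sum of the errors over $e$ is at most $C\ell^{-(k_0+1-n_0)d}\,\mathbb E\prod N$. Each $N$ is tame, which gives the stated form after normalization. Tameness also shows that the sums over $e$ converge uniformly, which justifies the differentiation.

To pass to cumulants, let $Z=\sum_is_iO_i$ with formal variables satisfying $s_i^2=0$. Then $K_\Gamma$ is the coefficient of $s_1\cdots s_n$ in $\log\mathbb Ee^Z$. Applying (3.7) or $\partial_e^k$ to $e^Z$ produces $e^Z$ times a sum of products of one or two new graphs. With $s_I=\prod_{i\in I}s_i$, we have
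$$
\frac{\mathbb E[Oe^Z]}{\mathbb Ee^Z}=\sum_Is_I\operatorname{Cum}(O,O_I),
$$
$$
\frac{\mathbb E[OO'e^Z]}{\mathbb Ee^Z}=\sum_Is_I\Big(\operatorname{Cum}(O,O',O_I)+\sum_{I=I'\sqcup I''}\operatorname{Cum}(O,O_{I'})\operatorname{Cum}(O',O_{I''})\Big).
$$
These are the loop and tree terms. A product of expectations in the remainder can be written as one expectation by using independent copies of the environment.

In Family I, $\dot K_\Gamma$ and the terms (3.9) decay exponentially on scale $\ell$, by Lemma 3.4(i). So the remainder does too. Split its Fourier sum at $\operatorname{diam}(x)=\ell^2$, and use interpolation for the derivatives. ∎

Define the *$\rho$-excess* of a loop term to be $\gamma-d+\rho(\Gamma')-\rho(\Gamma)$, and that of a tree term to be $\gamma+\rho(\Gamma')+\rho(\Gamma'')-\rho(\Gamma)$. Define the $\rho_*$-excess in the same way.

**Lemma 3.6.** *(i) Every term has $\rho$-excess at most $-\kappa$. For a hard step of multiplicity $k$ it is at most $d-k(d-\kappa)$.*

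*(ii) Every term has $\rho_*$-excess at most $0$. A soft step on a $U$-line or $T$-line has $\rho_*$-excess $-\nu$ for tree terms and $-d-\nu$ for loop terms. A hard step acting on $r$ graphs, of which $r_T$ are $T$-lines, has $\rho_*$-excess at most*
$$d-kd-(k-r)\alpha+\nu r_T .$$
*The excess of a hard step can vanish only for a tree term with $k=r=r_T=2$.*

*Proof.* (i) A step increases the total number of graphs by at most one. A soft step lowers $n_G-n_T$ by one, and a hard step raises it by $k$. So the excess is at most $\alpha-(\alpha+\kappa)$ for a soft step. For a hard step it is at most
$$d-k(d+\alpha)+k(\alpha+\kappa)=d-k(d-\kappa)\le-\kappa.$$

(ii) A soft step preserves $n_h$. On a $U$-line or $T$-line it raises both $n$ and $n_T$ by one, which gives the stated values. On a $G$-line it preserves $n_T$, and the excess is $0$ for tree terms and at most $\alpha-d$ for loop terms.

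A hard step raises $n_h$ by $2$ and lowers $n_T$ by $r_T$. In a tree term it changes the number of graphs by $2-r$, which gives the displayed value. In a loop term the excess is smaller by at least $d-\alpha$. The remaining claims follow from $r_T\le r\le k$ and $\nu\le d/2$. ∎

## 4. Proofs of main results and examples

### 4.1. The flow up to scale $1/\varepsilon$

This subsection concerns Family I. At $\ell=1$ no edge is present, so $G=1/m$, $U=1$ and $T=0$. Thus Lemma 3.1 applies to every amplitude.

**Proposition 4.1.** *Every $B_\Gamma$ is expandable, and $B_\Gamma=\mathcal O(\ell^{\rho_*(\Gamma)})$.*

*Proof.* We show by induction on $N\geq0$, for all diagrams at once, that $B_\Gamma$ is expandable up to $\ell^{\rho(\Gamma)-N\kappa}$ and
$$B_\Gamma=\mathcal O\big(\ell^{\max\{\rho_*(\Gamma),\,\rho(\Gamma)-N\kappa\}}\big).$$
The case $N=0$ is Lemma 3.4(ii).

Assume the claim for $N$, and apply Lemma 3.5 with $k_0$ large. By (3.10), Lemma 3.2 and Lemma 3.6, both statements hold for $\dot B_\Gamma$ with $N+1$ in place of $N$. For the bound on tree terms we use $\rho_*\le\rho$.

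Lemma 3.1(ii) transfers the expansion to $B_\Gamma$. Lemma 3.1(i) transfers the bound, up to polynomial terms. By Lemma 3.4(iii), these terms have degree at least $2n_T$ in $p$. They are therefore $\mathcal O(\ell^{-2n_T})$, which suffices by (3.6). ∎

We need more precise information on a few amplitudes.

* Let $\tau\ge0$ be the amplitude of one $T$-line, that is, the symbol of $\mathbb ET=\mathbb E[VGV]$.
* Let $B_1=1+\tau/\hat A\geq1$ be the symbol of $\mathbb EU$.
* Let $B_2=\mathbb E|(Ue^{ip\cdot x/\ell})(0)|^2$ be the amplitude of the star with two soft vertices, at momenta $(p,-p,0)$.
* Let $B_{TT}$ be the amplitude of two $T$-lines.

The analogue of $B_{TT}$ with $V$ in place of $T$ is
$$
B_{VV}=\frac12\sum_{z\ne0}j(z)^2\operatorname{Var}(X_{\{0,z\}})\prod_{i=1}^4\big(1-e^{ip_i\cdot z/\ell}\big).
$$
Put $\delta_0=\min\{\alpha,2\nu\}=\min\{\alpha,4-2\alpha\}$ and $\delta_1=\min\{\alpha,\nu\}$.

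**Lemma 4.2.** *There are polynomials $\Pi_0(\xi,\lambda)$ and $\Pi_1(\xi,\lambda)$, even in $\xi$ and vanishing at $\xi=0$, a four-linear form $\mathsf Q_0$, and $\delta>0$ such that*
$$\tau/B_1=\Pi_0(p/\ell,\lambda)+\mathcal O(\ell^{-\alpha-d-\delta_0}), \tag{4.1}$$
$$B_2/B_1^2=1+\Pi_1(p/\ell,\lambda)+\mathcal O(\ell^{-d-\delta_1}), \tag{4.2}$$
$$B_{TT}=B_{VV}+\ell^{-4}\mathsf Q_0(p_1,\dots,p_4)+\mathcal O(\ell^{-2\alpha-2\nu-\delta}). \tag{4.3}$$

*Proof.* A $T$-line has $\rho_*=-\alpha-\nu$, and a star has $\rho_*=0$. Separate the soft tree terms, and bound the others by Lemma 3.6(ii) and Proposition 4.1. This gives
$$
\dot\tau=\hat q\tau^2+\mathcal O(\ell^{-\alpha-d-\delta_0}),\qquad\dot B_2=2\hat q\tau B_2+\mathcal O(\ell^{-d-\delta_1}). \tag{4.4}
$$
Since $\hat q=(1/\hat A)^{\cdot}$, the explicit terms cancel in the derivatives of $\tau/B_1$ and $B_2/B_1^2$. These two functions are even in $p$, and they equal $0$ and $1$ respectively at $p=0$, because $U1=1$. Lemma 3.1(i) now yields (4.1) and (4.2).

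Every term in the flow of a star has negative $\rho_*$-excess, and the amplitude of a star equals $1$ at $p=0$. By Lemma 3.1(i), it is therefore $1+\mathcal O(\ell^{-\delta})$ for some $\delta>0$.

In the flow of $B_{TT}$, the only terms that can have zero excess are the tree terms arising from
$$\sum_e2\dot\pi_e\varphi_2(\pi_e)j_e^2\,(\partial_eT)\otimes(\partial_eT),\qquad\partial_eT=-U^*D_eU. \tag{4.5}$$
Each of them is a product of two star amplitudes. Replacing these amplitudes by $1$ gives exactly $\dot B_{VV}$. Hence $\dot B_{TT}-\dot B_{VV}=\mathcal O(\ell^{-2\alpha-2\nu-\delta})$.

We may take $\delta<\min\{1,\alpha\}$. Since $2\alpha+2\nu\le4$, Lemmas 3.1(i) and 3.4(iii) give (4.3). ∎

### 4.2. Removing the cut-off

Now let $\ell=1/\varepsilon$, and follow Family II from $t=0$ to $t=1$. Write $A_t$ and $a_t$ for $A$ and $a$ at time $t$.

A *Dyson term* of $\Gamma$ is constructed as follows. Start with $B_\Gamma$. For $i=1,\dots,J$, replace one amplitude in the current expression by one of its terms (3.10), with its coefficient from Lemma 3.5 and with the kernel taken at time $t_i$. Then evaluate all amplitudes at $t=0$, $\mu=1$, and integrate over $1\ge t_1\ge\dots\ge t_J\ge0$.

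Each $\hat Q$ is rapidly decreasing, uniformly in $t$. So Lemma 3.2 and Proposition 4.1 show that every Dyson term is weakly expandable. Its order is at most $\rho_*(\Gamma)$ plus the sum of the $\rho_*$-excesses of its steps. By Lemma 3.6(i), only finitely many Dyson terms have order above any given level. Their sum therefore defines an asymptotic series $B^*_\Gamma$, which is weakly expandable and weakly $\mathcal O(\ell^{\rho_*(\Gamma)})$.

For a Schwartz function $g$, put
$$
f_g=\varepsilon^\alpha A_1^{-1}[g(\varepsilon\,\cdot)]=F_g(\varepsilon\,\cdot),\qquad\hat F_g=\hat g/a_1 .
$$
In particular, $f_h(x)=\bar u_\varepsilon(\varepsilon x)$. By (3.3), $F_h=\bar u+O(\varepsilon^{2-\alpha})$ in every Sobolev space $H^M(\mathbb R^d)$.

**Proposition 4.3.** *Let $\Gamma$ consist of $n$ $T$-lines, or of one star with two soft vertices. Attach a Schwartz function $g_v$ to each soft vertex. Then at $t=1$, as an asymptotic expansion to all orders,*
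$$
\sum_xK_\Gamma(x)\prod_vf_{g_v}(x_v)\ \sim\ \ell^d\int_{\sum p_v=0}B_\Gamma^*(p)\prod_v\hat F_{g_v}(p_v)\,\mathrm dp .
$$
*Here the hard vertex, if present, has momentum $0$, and $\mathrm dp$ includes a factor $(2\pi)^{-d}$ for each free momentum.*

*Proof.* **Step 1: iteration.** Fix $N$. Write $K_\Gamma(1)=K_\Gamma(0)+\int_0^1\dot K_\Gamma(t_1)\,dt_1$ and insert Lemma 3.5. Treat each resulting product of cumulants in the same way, keeping the kernels already created frozen, and continue.

This produces terms whose cumulants are evaluated at time $0$, *open terms* whose cumulants are evaluated at the last time $t_J$, and remainders. All lines and kernels are tame, and $\sum_x|f_g(x)|(1+|x|)^{\alpha/2}\le C\ell^C$. So all sums converge absolutely. The remainder generated by a given open term is $O(\ell^{-N})$ if $k_0$ is chosen large enough for that term. It remains to show that open terms with sufficiently many steps are $O(\ell^{-N})$.

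**Step 2: open terms.** Expand the cumulants into moments. An open term becomes a finite sum of expectations, in which each graph is evaluated in one of several independent copies of the environment.

Each graph of $\Gamma$ is a path between two test functions, and the cuts subdivide these paths. The visits to hard vertices divide the paths into *segments*. A segment is a single line or an operator
$$\mathbf G^{a1}qTq\cdots Tq\,\mathbf G^{1b}.$$
We have $T=A(G-A^{-1})A$. Moreover, $A_tA_{t'}^{-1}$ is bounded on $\ell^1$ uniformly in $t,t'$. Thus $AqA$ has $\ell^1$ norm at most $C\ell^{-\alpha}$, even when $q$ and $A$ are taken at different times. It follows that the absolute row and column sums of every segment are at most $C\ell^\alpha$.

Suppose the hard steps have multiplicities $k_1,k_2,\dots$. Then there are at most $2n+\sum_ik_i$ segments. The $i$-th hard kernel has $\ell^1$ norm at most $C\ell^{d-k_i(d+\alpha)}$.

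View the segments and hard kernels as edges. Choose a spanning forest, rooted at the test functions, that contains all hard kernels. This is possible because the hard kernels form a matching. Sum along the forest, and bound the other segments by their largest entry. This gives the deterministic bound
$$C\,\ell^{\,C_n-d\sum_i(k_i-1)}, \tag{4.6}$$
where the exponent $C_n$ does not depend on the term. Hence only terms with $\sum_ik_i$ bounded in terms of $N$ and $n$ need further attention.

In such a term the number of segments is bounded. If there are many soft steps, some segment $S$ therefore contains a large number $I$ of $T$-lines. The forest can be chosen to avoid $S$, because both ends of its path carry test functions.

By (3.5) and tameness, replacing $V$ by $V^R$ throughout the term costs $O(\ell^{-N})$, provided $R=\ell^M$ with $M$ large. By Lemma 3.3 and (3.4), outside an event of probability $O(\ell^{-\infty})$,
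$$\sup_{x,y}|S^R(x,y)|\le\|S^R\|\le C\ell^{C_0-(2-\alpha)I/2},$$
with $C_0$ independent of $I$. Using this bound for $S$ in the proof of (4.6) gives $O(\ell^{-N})$ when $I$ is large. On the exceptional event we use (4.6) itself. The iteration thus terminates after finitely many steps.

**Step 3: terms at time $0$.** Their Fourier transforms are the Dyson terms. The functions $F_g$ are bounded in every $H^M$. So Poisson summation replaces the sum over a common translation of all vertices by $\ell^d$ times an integral, with error $O(\ell^{-\infty})$. Fourier inversion completes the proof. ∎

We next extend Lemma 4.2 to $t=1$. The estimates below are meant in the weak sense.

The Dyson terms of $\tau$ and $B_2$ that use only soft tree steps form the iterative solution of
$$\dot\tau=\hat q\tau^2,\qquad\dot B_2=2\hat q\tau B_2 .$$
This series converges geometrically for $|p|\le\ell^\eta$ with $\eta$ small. Larger momenta are negligible in Proposition 4.3. The two equations conserve $\tau/B_1$ and $B_2/B_1^2$. By Lemma 3.6(ii), all other Dyson terms have orders at most those of the errors in (4.4). Hence (4.1) and (4.2) hold for $\tau^*$, $B_2^*$ and $B_1^*:=1+\tau^*/\hat A_1$.

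For $B_{TT}^*$, consider the Dyson terms with at least one step. The one-step tree terms coming from (4.5) add up to $B_{VV}|_{t=1}-B_{VV}|_{t=0}$, up to the error in (4.3). All others have negative total excess. So (4.3) holds for $B_{TT}^*$, with $B_{VV}$ evaluated at $t=1$ and possibly with a smaller $\delta$.

### 4.3. Proofs of the theorems

From now on $t=\mu=1$ and $\ell=1/\varepsilon$. By (3.2),
$$
u_\varepsilon(\varepsilon\,\cdot)=Uf_h=f_h-GVf_h,\qquad\langle u_\varepsilon-\bar u_\varepsilon,g\rangle_\varepsilon=\varepsilon^{d-\alpha}\langle f_g,Tf_h\rangle. \tag{4.7}
$$

*Proof of Theorem 2.1.* The deterministic term satisfies
$$\langle\bar u_\varepsilon,g\rangle_\varepsilon=\int\hat h(p)\hat g(-p)\,a_1^{-1}\,\mathrm dp+O(\varepsilon^\infty),$$
and it has an expansion by Lemma 3.2.

For the random term, apply Proposition 4.3 to $n$ $T$-lines. This gives the expansion. Since $\rho_*=-n(\alpha+\nu)$, its exponents of $\varepsilon$ are at least
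$$n(d-\alpha)-d+n(\alpha+\nu)=(n-1)d+n\nu .$$

For the $L^2$ error, expand $\|(U-1)f_h\|^2$. Proposition 4.3 applies to $\mathbb E\|Uf_h\|^2$. It also applies to
$$\mathbb E\langle f_h,(U-1)f_h\rangle=\mathbb E\langle A_1^{-1}f_h,Tf_h\rangle,$$
because $\varepsilon^\alpha A_1^{-1}f_h$ has all the properties of $f_g$ used in its proof. We obtain
$$
\mathbb E\|u_\varepsilon-\bar u_\varepsilon\|_\varepsilon^2\ \sim\ \int|\hat F_h|^2\,(B_2^*-2B_1^*+1)\,\mathrm dp, \tag{4.8}
$$
which has the required form. ∎

*Proof of Theorem 2.2.* (i) By (4.7) and Proposition 4.3, $\mathbb E\langle u_\varepsilon,g\rangle_\varepsilon$ is asymptotic to the integral of $\hat h(p)\hat g(-p)$ against
$$
\frac1{a_1}+\frac{\varepsilon^{-\alpha}\tau^*}{a_1^2}=\frac1{a_1-\varepsilon^{-\alpha}\tau^*/B_1^*},\qquad a_1=1+c_\alpha|p|^\alpha+\varepsilon^{-\alpha}\psi_1(\varepsilon p).
$$
Let $\Pi$ be $\Pi_0$ minus the Taylor polynomial of $\psi_1$ of degree $d+4$. For $|p|\le\varepsilon^{-1/2}$,
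$$\varepsilon^{-\alpha}|\Pi(\varepsilon p,\varepsilon^\alpha)|\le C\varepsilon^{1-\alpha/2}|p|^\alpha ,$$
so $u_\varepsilon^{\rm eff}$ is well defined for small $\varepsilon$. The claim follows from (4.1) and the rapid decay of $\hat h$ and $\hat g$.

(ii) By (4.1) and (4.2), for $|p|\le\ell^\eta$,
$$|B_1^*-1|\le C\varepsilon^{2-\alpha}(1+|p|)^M,\qquad|B_2^*-(B_1^*)^2|\le C\varepsilon^2(1+|p|)^M .$$
There is no loss of a factor $\varepsilon^{-\eta}$ here, because the errors in (4.1) and (4.2) have order strictly below $\ell^{-2}$. Insert these bounds in (4.8), using
$$B_2^*-2B_1^*+1=(B_1^*-1)^2+B_2^*-(B_1^*)^2 .$$
This proves the upper bound. It extends to $\bar u$ because $\|\bar u_\varepsilon-\bar u\|_\varepsilon=O(\varepsilon^{2-\alpha})$.

For the lower bound, $A+V$ is bounded, so $G\ge c$ as an operator. Also
$$\mathbb E\|Vf_h\|^2=2\sigma^2\sum_ej_e^2(\nabla_ef_h)^2\ge c\varepsilon^{2-d}.$$
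By (4.7),
$$
\mathbb E\|u_\varepsilon-\bar u_\varepsilon\|_\varepsilon^2\ge c\varepsilon^2,\qquad\mathbb E\langle u_\varepsilon-\bar u_\varepsilon,h\rangle_\varepsilon=\varepsilon^{d-\alpha}\,\mathbb E\langle Vf_h,GVf_h\rangle\ge c\varepsilon^{2-\alpha}.
$$
The Cauchy–Schwarz inequality completes the proof. ∎

*Proof of Theorem 2.3.* **Step 1: the variance.** By (4.3) at $t=1$ and Proposition 4.3, for some $\delta>0$,
$$
\operatorname{Var}\langle u_\varepsilon,g\rangle_\varepsilon=\frac{\sigma^2}2\varepsilon^{d-2\alpha}\sum_{z\ne0}j(z)^2\Phi_\varepsilon(\varepsilon z)+\varepsilon^{d+4-2\alpha}\int\mathsf Q_0(\nabla\bar u,\nabla\bar v,\nabla\bar u,\nabla\bar v)\,dx+O(\varepsilon^{d+2\nu+\delta}),
$$
where
$$\Phi_\varepsilon(y)=\varepsilon^d\sum_{x\in\varepsilon\mathbb Z^d}\big(F_h(x+y)-F_h(x)\big)^2\big(F_g(x+y)-F_g(x)\big)^2\le C\min\{1,|y|^4\}.$$
The function $\Phi_\varepsilon$ converges locally uniformly to the corresponding integral for $\bar u$ and $\bar v$. For $|y|\le1$,
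$$\Phi_\varepsilon(y)=\int(y\cdot\nabla\bar u)^2(y\cdot\nabla\bar v)^2dx+O(|y|^5)+o(1)|y|^4 .$$

The three cases correspond to the behaviour of $\sum_zj(z)^2|z|^4=\sum_z|z|^{4-2d-2\alpha}$.

* If $d+2\alpha<4$, the first term is $\varepsilon^{2d}$ times a Riemann sum with an integrable singularity. This gives (i).
* If $d+2\alpha=4$, the range $|z|\le1/\varepsilon$ produces the logarithm in (ii).
* If $d+2\alpha>4$, dominated convergence gives (iii), with $\mathsf Q=\mathsf Q_0+\frac{\sigma^2}2\sum_zj(z)^2z^{\otimes4}$.

In the first two cases the term containing $\mathsf Q_0$ is $o(\chi_\varepsilon^2)$. Thus $\chi_\varepsilon^{-2}\operatorname{Var}\langle u_\varepsilon,g\rangle_\varepsilon\to S(h,g)$ in all cases.

**Step 2: the other cumulants.** For small $\varepsilon$ we have $\chi_\varepsilon\ge\varepsilon^{d/2+\nu}\ge\varepsilon^d$. By Theorem 2.2(i), the mean of the normalized variable tends to $0$. By Theorem 2.1, its $n$-th cumulant for $n\geq3$ is $O(\varepsilon^{d(n/2-1)-\eta})$ for every $\eta>0$, and so tends to $0$. The method of moments gives the Gaussian limit.

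**Step 3: non-degeneracy.** Only case (iii) needs an argument. Put
$$h_\varepsilon=h(\varepsilon\,\cdot),\qquad u=\varepsilon^\alpha Gh_\varepsilon,\qquad F=\varepsilon^{2\alpha}\langle h_\varepsilon,Gh_\varepsilon\rangle=\varepsilon^{\alpha-d}\langle u_\varepsilon,h\rangle_\varepsilon .$$
For $|e|=1$, let $W_e$ and $R_e$ be the values of $\nabla_eu$ and $\langle b_e,Gb_e\rangle$ when $w_e$ is set to $0$. They are independent of $w_e$, and
$$\nabla_eu=\frac{W_e}{1+w_eR_e},\qquad\frac{\partial F}{\partial w_e}=-(\nabla_eu)^2\le-\frac{W_e^2}{(1+\Lambda R_e)^2}.$$
Lemma 3.3, (3.5) and stationarity give $\mathbb ER_e^2\le C\varepsilon^{-\eta}$ for every $\eta>0$. Hence, by the Cauchy–Schwarz inequality,
$$-\operatorname{Cov}(F,w_e)\ge\sigma^2\,\mathbb E\frac{W_e^2}{(1+\Lambda R_e)^2}\ge c\varepsilon^\eta(\mathbb E|W_e|)^2\ge c\varepsilon^\eta(\nabla_e\mathbb Eu)^2 .$$
Bessel's inequality then gives $\operatorname{Var}F\ge c\varepsilon^{2\eta}\sum_{|e|=1}(\nabla_e\mathbb Eu)^4$.

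By Theorem 2.2(ii),
$$\varepsilon^{d-2}\sum_{|e|=1}\nabla_e\mathbb Eu\;\nabla_eh_\varepsilon=\varepsilon^{d-2}\langle\mathbb Eu,Dh_\varepsilon\rangle\longrightarrow\int\nabla\bar u\cdot\nabla h>0 .$$
So Hölder's inequality yields $\sum_{|e|=1}(\nabla_e\mathbb Eu)^4\ge c\varepsilon^{4-d}$. Therefore
$$\operatorname{Var}\langle u_\varepsilon,h\rangle_\varepsilon\ge c_\eta\,\varepsilon^{2\eta}\chi_\varepsilon^2\quad\text{for every }\eta>0.$$
If $S(h,h)$ were zero, the expansion in Theorem 2.1 would make this variance $O(\varepsilon^{\delta}\chi_\varepsilon^2)$ for some $\delta>0$. This is a contradiction. ∎

### 4.4. Proofs of the examples

The monomials in $\varepsilon^{-\alpha}\Pi(\varepsilon p,\varepsilon^\alpha)$ carry powers $\varepsilon^{2i+(k-1)\alpha}$ with $i\ge1$ and $k\ge0$. So $\int u_\varepsilon^{\rm eff}g-\int\bar ug$ expands in powers of $\varepsilon$ whose exponents are finite sums of these numbers. The exponents not exceeding $2$ are:

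* $3/2$ and $2$, when $\alpha=1/2$;
* $1$ and $2$, when $\alpha=1$;
* $1/2$, $1$, $3/2$ and $2$, when $\alpha=3/2$.

Examples 1.2–1.4 now follow from cases (i)–(iii) of Theorem 2.3, respectively. ∎

## 5. Appendix

*Proof of Lemma 3.1.* For $J\ge0$ and a smooth function $n(P)$, let $n^{[J]}$ be $n$ minus its Taylor monomials of weight less than $J$. By Taylor's formula, for $0<s\le1$,
$$|\partial_P^\beta[n^{[J]}(P_s)]|\le Cs^J(1+|p|)^M. \tag{5.1}$$
The constant is controlled by finitely many polynomially weighted sup norms of derivatives of $n$. This handles the first term in (3.1), in both parts of the lemma.

(i) Take $J=\max\{-\gamma,0\}$. By (5.1), the contribution of $\dot f^{[J]}$ to (3.1), and each of its derivatives, is at most
$$C(1+|p|)^M\int_1^\ell r^{\gamma+\eta}(r/\ell)^J\,\frac{dr}r\le C\ell^{\gamma+\eta}(1+|p|)^M .$$
A Taylor monomial $n_\beta(r)P^\beta$ of $\dot f$ with $|\beta|<-\gamma$ contributes
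$$\ell^{-|\beta|}P^\beta\int_1^\ell r^{|\beta|}n_\beta(r)\,\frac{dr}r.$$
This integral converges as $\ell\to\infty$, with tail $O(\ell^{|\beta|+\gamma+\eta})$. That proves the expansion. The formula for $c_\beta$ follows by differentiating it at $P=0$.

(ii) By (i) and linearity, it suffices to treat $\dot f=\ell^a(\log\ell)^kn(P)$. Take $J>|a|+|\gamma|$. The Taylor monomials of $n$ of weight less than $J$ can be integrated explicitly, and they give terms of the required form. Substituting $r=\ell s$, the rest equals
$$\ell^a\int_{1/\ell}^1s^a(\log\ell+\log s)^k\,n^{[J]}(P_s)\,\frac{ds}s .$$
By (5.1), extending this integral to $(0,1)$ changes it by $\mathcal O(\ell^{-J})$. The extended expression is a finite sum of terms $\ell^a(\log\ell)^if_i(P)$ with $f_i=\mathcal O(1)$. ∎
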